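# Growth diagrams and a complexity dichotomy for the transition between Young's natural and seminormal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armon and Halverson expressed each entry of the transition matrix between Young's natural and seminormal bases as a sum over the subpaths of a path in weak order. We replace it by a sum over growth diagrams, valid for skew shapes and Hecke algebras. The new sum is a single product for hooks and two-column shapes. For a partition $\lambda\vdash n$, it computes any entry in time $2^{O(n)}$, and in polynomial time when $\lambda_2$ is bounded. Conversely, every integer permanent is an explicit multiple of an entry for a two-row rectangle. This gives a complexity dichotomy for all classes of partitions closed under removing boxes. It also rules out a cancellation-free formula for general shapes, unless the polynomial hierarchy collapses.

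## 1. Introduction

### 1.1 The transition matrix

Let $\theta$ be a skew diagram with $n$ boxes. Write $x\le y$ if the box $x$ is weakly north-west of $y$. An *ideal* is a down-closed set of boxes. For a tableau $S$, let $S(k)$ be the box containing $k$. The content $c(x)$ of a box is its column minus its row.

Let $q=1$, or let $q\in\mathbb C^*$ not be a root of unity. Put $[m]=(q^m-q^{-m})/(q-q^{-1})$, with $[m]=m$ if $q=1$. **Inside brackets and exponents we write $x$ for $c(x)$.** Set
$$a(x,y)=\frac{q^{y-x}}{[y-x]},\qquad b(x,y)=q^{-1}+a(x,y)=\frac{[y-x+1]}{[y-x]}.$$
The seminormal basis $(v_S)$ is indexed by the standard tableaux of shape $\theta$. The Hecke generators $\tau_i$, which are the simple transpositions $s_i$ when $q=1$, act by
$$\tau_iv_S=a(x,y)\,v_S+b(x,y)\,v_{s_iS},\qquad x=S(i),\ y=S(i+1).\tag{1}$$
Here $v_{s_iS}=0$ if $s_iS$ is not standard [Ram].

Let $C$ be the column reading tableau, and define the permutation $w_T$ by $w_T(C)=T$. The natural basis and the transition matrix are given by
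$$n_T=\tau_{w_T}v_C=\sum_S A_{S,T}\,v_S .$$

We also allow $\theta$ to be a disjoint union of skew diagrams, called *pages*, with the contents on each page shifted by a constant. Boxes $x,y$ on different pages are incomparable, and we assume $[y-x+i]\neq0$ for $i=-1,0,1$. This covers the affine Hecke and semisimple Ariki–Koike modules of [AH].

### 1.2 Previous results

The best general formula I know is the main theorem of Armon and Halverson [AH]. It expresses $A_{S,T}$ as a sum over subwords of a reduced word for $w_T$, each weighted by a product of coefficients from (1). There are $2^{\ell(w_T)}$ subwords, and $\ell(w_T)$ can be of order $n^2$. Their recursion obtains an entry by propagating vectors indexed by all standard tableaux. For partitions, the number of these tableaux can be $2^{\Theta(n\log n)}$. They also give a product formula for the diagonal entries.

There are three other relevant lines of work.

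* Ryom-Hansen [RH] and Fang, Lim and Tan [FLT] treat the opposite change of basis for special families of tableaux.
* Grinko, Burchardt and Ozols [GBO, Theorem 4.1] compute entries of the Schur transform on $(\mathbb C^d)^{\otimes n}$ in time $n^{O(d^2)}$ from products of Clebsch–Gordan coefficients. See [HS] for $d=2$. After a sign twist and a renormalisation, this applies to $A_{S,T}$ for $q=1$ and a partition $\lambda$, with $d=\lambda_1$.
* Ikenmeyer, Pak and Panova [IPP] proved that vanishing of symmetric group *characters* is $\mathsf{C_=P}$-complete.

I know of no earlier hardness result for $A_{S,T}$.

### 1.3 The new formula

A *block decomposition* is an ordered partition $\theta=\theta_1\sqcup\dots\sqcup\theta_d$ in which every union $\theta_1\cup\dots\cup\theta_j$ is an ideal. Each block is declared either *vertical*, and then lies in one column, or *horizontal*, and then lies in one row. Let $U$ be the standard tableau that fills $\theta_1,\theta_2,\dots$ in turn.

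The *canonical* decomposition lists the columns in the order in which $C$ fills them. It merges each maximal run of adjacent one-box columns in the same row into a horizontal block, and its other blocks are vertical. It has $U=C$. Let $d(\theta)$ be its number of blocks. For a partition, $d(\lambda)\le\lambda_2+1$.

Let $t=t_1\cdots t_n$ be a word with $|\theta_j|$ letters $j$. Let $w_t$ be the permutation whose one-line notation lists, in increasing order, the positions of the 1's in $t$, then those of the 2's, and so on. The *block word* of a filling has $t_k=j$ when $k$ lies in $\theta_j$.

A *growth diagram* for $(S,t)$ is an array of ideals $I_{k,j}$, for $0\le k\le n$ and $0\le j\le d$, that is weakly increasing in both indices and satisfies the following conditions.

* **(G1)** $I_{k,d}=\{S(1),\dots,S(k)\}$ and $I_{n,j}=\theta_1\cup\dots\cup\theta_j$.
* **(G2)** $|I_{k,j}|=\#\{i\le k:t_i\le j\}$.
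* **(G3)** $B_{k,j}=I_{k,j}\setminus I_{k,j-1}$ is a strip of the same type as $\theta_j$. A vertical strip has no two boxes in a row, and a horizontal strip has no two boxes in a column.

For $j\ge t_k$, the set $I_{k,j}\setminus I_{k-1,j}$ is a single box $y_{k,j}$. Write $y=y_{k,j}$, and write $x=y_{k,j-1}$ if $j>t_k$. Put $\alpha(x,y)=a(x,y)$ for $x\ne y$, and $\alpha(x,x)=1$. Define $W_{k,j}$ by the following table, in which $z$ runs over $B_{k,j}\cap B_{k-1,j}$.

| | $\theta_j$ vertical | $\theta_j$ horizontal |
|---|---|---|
| $j=t_k$ | $\prod_z[z-y+1]$ | $1$ |
| $j>t_k$ | $\alpha(x,y)\prod_z\dfrac{[z-y+1]}{[z-x]}$ | $\alpha(x,y)\prod_z\dfrac{[z-x+1]}{[z-x]}$ |

Let $\Delta$ be the product of $[1]!\,[2]!\cdots[\,|\theta_j|\,]!$ over the vertical blocks.

**Theorem 1.** *For any block decomposition, the coefficient of $v_S$ in $\tau_{w_t}v_U$ is*
$$\frac1\Delta\sum_{I}\ \prod_{k=1}^n\prod_{j=t_k}^dW_{k,j},\tag{2}$$
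*where $I$ runs over the growth diagrams for $(S,t)$. Every term is nonzero. In particular, if $U=C$ and $t$ is the block word of a standard tableau $T$, then (2) equals $A_{S,T}$.*

When $q=1$, $\theta$ is a partition and the blocks are its columns, (2) is a rational counterpart of the Clebsch–Gordan expansion mentioned above. What Theorem 1 adds is skew shapes, the parameter $q$, and the mixing of vertical and horizontal blocks. This mixing gives both bounds in part (c) below.

**Theorem 2.**

(a) *If $d(\theta)\le2$, the sum for $A_{S,T}$ has at most one term, so every nonzero entry is an explicit product. This includes all hooks and all skew shapes with two columns.*

(b) *Put $D=\binom{d(\theta)-1}{2}$. Given the contents, and the numbers $q^{c(x)}$ if $q\ne1$, any entry can be computed in $\binom{n+D}{D}^2n^{O(1)}$ arithmetic operations.*

(c) *For $q=1$ and every partition $\lambda\vdash n$, any entry can be computed exactly in $n^{O(1+\lambda_2^2)}$ bit operations, and also in $2^{O(n)}$ bit operations.*

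### 1.4 The limits of any formula

In this subsection $q=1$.

**Theorem 3.** *There is an absolute constant $c_0$ with the following property. Let $M$ be a square integer matrix with no zero row or column, let $E=\sum|M_{ij}|$, and let $\lambda$ be any partition with $\lambda_2\ge c_0E^2$. In time polynomial in $|\lambda|$, one can construct standard tableaux $S,T$ of shape $\lambda$ and a rational number $\kappa>0$ such that*
$$A_{S,T}=\kappa\operatorname{per}M .$$

Recall that $\mathsf{GapP}$ consists of the differences of $\#\mathsf P$ functions. The classes $\mathsf{C_=P}$ and $\mathsf{PP}$ consist of the sets $\{F=0\}$ and $\{F>0\}$, respectively, with $F\in\mathsf{GapP}$.

**Theorem 4 (dichotomy).** *Let $\mathcal P$ be a set of partitions closed under removing boxes. Consider inputs $(S,T)$ whose shape lies in $\mathcal P$.*

(a) *If $\lambda_2$ is bounded on $\mathcal P$, then $A_{S,T}$ is computable in polynomial time.*

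(b) *Otherwise, computing $A_{S,T}$ is $\#\mathsf P$-hard. Deciding $A_{S,T}=0$ is $\mathsf{C_=P}$-hard and deciding $A_{S,T}>0$ is $\mathsf{PP}$-hard, under many-one reductions.*

*For two-row rectangles, and for all partitions, these two decision problems are complete for the respective classes.*

Call a formula for $A_{S,T}$ *cancellation-free* if it is a sum of nonzero terms of equal sign, indexed by objects of polynomial size that can be recognised in polynomial time. The sign may depend on $S$ and $T$.

**Corollary 5.** *Unless the polynomial hierarchy collapses to its second level, $A_{S,T}$ has no cancellation-free formula, even for two-row rectangles.*

## 2. Proof of Theorem 1

The arrays above are modelled on Fomin's growth diagrams. The following calculation is in the spirit of the exchange relations of the algebraic Bethe ansatz.

We identify $v_S$ with the word $S(1)\cdots S(n)$ and multiply words by concatenation. Fix a type, vertical or horizontal. For a set $B$ of $m$ boxes, put
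$$u(B)=\sum\Big(\prod_{i<j}[z_i-z_j+1]\Big)z_1\cdots z_m\quad\text{(vertical)},\qquad u(B)=\sum z_1\cdots z_m\quad\text{(horizontal)}.$$
Both sums run over all orderings $z_1\cdots z_m$ of $B$. Splitting off the last letter gives
$$u(B)=\sum_{y\in B}\eta(B,y)\,u(B\setminus y)\,y,\tag{3}$$
where $\eta(B,y)$ is $\prod_{z\in B\setminus y}[z-y+1]$ in the vertical case and $1$ in the horizontal case.

For $x,y\in Z$, let $\rho_Z(x,y)$ be the expression in the second row of the table, with $z$ running over $Z\setminus\{x,y\}$.

**Lemma 6.** *Let $Z$ be a set of $m+1$ boxes with $[z-z']\ne0$ for distinct $z,z'\in Z$. On the span of all orderings of $Z$, let $\tilde\tau_i$ act in positions $i,i+1$ by $xy\mapsto a(x,y)\,xy+b(x,y)\,yx$. Then, for $x\in Z$,*
$$\tilde\tau_m\cdots\tilde\tau_1\big(x\,u(Z\setminus x)\big)=\sum_{y\in Z}\rho_Z(x,y)\,u(Z\setminus y)\,y.\tag{4}$$

*Proof.* The case $m=0$ is trivial. For $m>0$, expand $u(Z\setminus x)$ by (3), apply the induction hypothesis to the first $m$ letters, and then apply $\tilde\tau_m$. The left side becomes a combination of the elements $u(Z\setminus\{y,z\})\,zy$, for $y\neq z$, with coefficients
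$$b(y,z)\,\eta(Z\setminus x,z)\,\rho_{Z\setminus z}(x,y)+a(z,y)\,\eta(Z\setminus x,y)\,\rho_{Z\setminus y}(x,z).$$
The first term is absent if $z=x$, and the second is absent if $y=x$. By (3), it suffices to show that this coefficient equals $\rho_Z(x,y)\,\eta(Z\setminus y,z)$.

If $y=x$, this follows from $\rho_Z(x,x)=\prod_{w\in Z\setminus x}b(x,w)$, which holds for both types.

If $z=x$, both sides equal $a(x,y)\,\eta(Z\setminus x,y)\prod_{w\in Z\setminus\{x,y\}}b(x,w)$.

Suppose that $x,y,z$ are distinct. Each other box $w$ contributes the same factor to all three terms. This factor is $b(x,w)$ in the horizontal case and $[w-y+1][w-z+1]/[w-x]$ in the vertical case. In the vertical case there is also a common factor $[z-y+1]$. Removing these factors leaves
$$\begin{aligned}
b(y,z)a(x,y)+a(z,y)a(x,z)&=a(x,y)b(x,z)&&\text{(horizontal)},\\
-b(z,y)a(x,y)+a(z,y)a(x,z)&=-a(x,y)b(z,x)&&\text{(vertical)}.
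\end{aligned}$$
These two identities are equivalent, because $b(x,z)+b(z,x)=[2]=b(y,z)+b(z,y)$. The first follows from
$$a(x,y)\big(b(x,z)-b(y,z)\big)=\frac{q^{y-x}}{[y-x]}\cdot\frac{[x-y]}{[z-x][z-y]}=a(x,z)\,a(z,y).\qquad\blacksquare$$

We now pass to standard orderings, using two geometric facts.

* A difference of ideals is *convex*: with two comparable boxes, it contains the rectangle they span.
* If $[z-y]$ or $[z-y\pm1]$ vanishes, then $z$ and $y$ lie on equal or adjacent diagonals of one page. They are therefore comparable.

**Lemma 7.** *Let $Z$ be a difference of ideals, let $x$ be minimal in $Z$, and let $Z\setminus x$ be a strip of the given type. Set nonstandard orderings equal to zero. Then (4) holds with $\tau_i$ in place of $\tilde\tau_i$, and with the sum restricted to the maximal $y\in Z$ for which $Z\setminus y$ is a strip of that type. For these $y$, we have $\rho_Z(x,y)\neq0$.*

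*Proof.* If two boxes of $Z$ lay on one diagonal, then $Z$ would contain a $2\times2$ square, and $Z\setminus x$ would not be a strip. So Lemma 6 applies.

Let $L$ be spanned by the orderings of $Z$ in which each box precedes the box directly below it. Let $L'\subseteq L$ be spanned by the nonstandard orderings among these, namely those in which some box precedes its left neighbour. We have $b(z,z')=0$ when $z'$ is directly below or directly left of $z$. Hence $\tilde\tau_i$ preserves $L$ and $L'$, and it induces the action (1) on $L/L'$.

The vector $x\,u(Z\setminus x)$ lies in $L$. In the horizontal case this is immediate. In the vertical case, an ordering in which $z$ precedes the box $z'$ directly above it has the factor $[z-z'+1]=0$. The terms on the right of (4) involve disjoint sets of words, so each of them lies in $L$.

Reduce (4) modulo $L'$. Only maximal $y$ survive. Suppose that $y$ is maximal but $Z\setminus y$ is not a strip. Then $Z\setminus y$ contains $x$ and a neighbour $z$ of $x$, as follows.

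* In the vertical case, $z$ is directly right of $x$. Every standard ordering in $u(Z\setminus y)$ then has the factor $[x-z+1]=0$.
* In the horizontal case, $z$ is directly below $x$. Then $\rho_Z(x,y)$ has the factor $[z-x+1]=0$.

This proves the identity.

It remains to prove nonvanishing. If $y=x$, this box is incomparable with all other boxes of $Z$, so no factor vanishes. Let $y\ne x$.

In the vertical case, $[z-y+1]=0$ would force $z<y$, with $y$ strictly to the right of $z$. The convex vertical strip $Z\setminus x$ would then contain $z$ and its right neighbour, which is impossible. In the horizontal case, $[z-x+1]=0$ would likewise put both $x$ and the box below it in the horizontal strip $Z\setminus y$. ∎

The same argument shows that $\eta(B,y)\ne0$ when $y$ is maximal in a convex strip $B$.

*Proof of Theorem 1.* Put $p_k=\#\{i\le k:t_i\le t_k\}$ and $\Gamma_k=\tau_{k-1}\cdots\tau_{p_k}$, with $\Gamma_k=1$ if $p_k=k$. The value $n$ occupies position $p_n$ of $w_t$. Thus $w_t=w_{t_1\cdots t_{n-1}}\,s_{n-1}\cdots s_{p_n}$, with lengths adding, and so
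$$\tau_{w_t}=\Gamma_1\Gamma_2\cdots\Gamma_n.$$

A *$k$-state* is a chain of ideals $\varnothing=I_0\subseteq\dots\subseteq I_d=\{S(1),\dots,S(k)\}$ that satisfies (G2) and (G3) for this $k$. With $B_j=I_j\setminus I_{j-1}$, associate to it the vector
$$u(I)=u(B_1)\cdots u(B_d)\,S(k+1)\cdots S(n).$$
Here $u(B_j)$ has the type of $\theta_j$, and nonstandard words are zero. The $n$-state with $B_j=\theta_j$ gives $\Delta v_U$. The unique $0$-state gives $v_S$.

Apply $\Gamma_k$ to $u(I)$ for a $k$-state $I$. Position $p_k$ holds the last letter of $u(B_{t_k})$. Split this letter off by (3) and call it $y_{t_k}$. Move it through $u(B_{t_k+1}),\dots,u(B_d)$ by Lemma 7, and call the successive outgoing letters $y_{t_k+1},\dots,y_d$. The lemma applies at each step: $y_{j-1}$ is maximal in $I_{j-1}$, so $B_j\cup\{y_{j-1}\}$ is a difference of ideals in which $y_{j-1}$ is minimal.

The operators $\Gamma_1,\dots,\Gamma_{k-1}$ do not affect positions $k,\dots,n$. We may therefore discard the terms with $y_d\ne S(k)$.

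Each remaining term is a multiple of $u(I')$, where $I'_j=I_j$ for $j<t_k$ and $I'_j=I_j\setminus y_j$ for $j\ge t_k$. By Lemma 7, the chains that occur are exactly the $(k-1)$-states with $I'_j\subseteq I_j$ for all $j$. Each occurs once, with the nonzero coefficient $\prod_{j\ge t_k}W_{k,j}$.

Iterating from $k=n$ down to $k=1$ gives (2). ∎

**Example.** Take $q=1$, $\lambda=(3,2,1)$, $S=136/25/4$ and $T=123/45/6$. There are three growth diagrams. They are distinguished by the pair $(I_{4,2},I_{5,2})$, which is $((2,1),(2,2))$, $((2,1),(2,1,1))$ or $((1,1,1),(2,1,1))$. Their weights are $-1$, $-2/3$ and $-16/3$, and $\Delta=24$. Thus $A_{S,T}=-7/24$, in agreement with the matrix displayed in [AH].

## 3. Product formulas and algorithms

### 3.1 Proof of Theorem 2(a) and (b)

Fix any decomposition with $d$ blocks. Put $D=\binom{d-1}2$ and $K=\binom{n+D}{D}$.

Each block is totally ordered, and $I_{k,j}\subseteq\theta_1\cup\dots\cup\theta_j$. Hence row $k$ of a growth diagram is determined by the numbers
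$$m_{ij}=|\theta_i\cap B_{k,j}|,\qquad 1\le i\le j\le d.$$
The sums $\sum_im_{ij}$ are prescribed by (G2), and the sums $\sum_jm_{ij}$ by (G1). So the $D$ numbers $m_{ij}$ with $i<j<d$ determine first the $m_{jj}$ with $j<d$, and then all the $m_{id}$.

These $D$ numbers have sum at most $n$. There are therefore at most $K$ candidates for each row, and they can be listed in $Kn^{O(1)}$ steps.

If $d\le2$, then $K=1$, which proves (a). In general, the weight of step $k$ depends only on rows $k-1$ and $k$. Thus the sum in (2) is a product of $n$ explicit matrices, each with at most $K$ rows and columns. This proves (b). ∎

For partitions with two columns, the product simplifies further.

**Corollary 8.** *Let $\lambda$ have two columns. For each $k$, let $h$ count the entries $\le k$ in the first column of $T$. Let $p$ and $r$ count the entries $\le k$ in the first and second columns of $S$, and put $e=p-h$. Then $A_{S,T}\ne0$ if and only if $e\ge0$ for every $k$. In that case $A_{S,T}$ is the product over $k$ of the following factors.*

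| | $k$ in column 1 of $S$ | $k$ in column 2 of $S$ |
|---|---|---|
| $k$ in column 1 of $T$ | $(-q)^{-e}\dfrac{[h+1]}{[h-r+1]}$ | $q^{h-r+1}\dfrac{[h+1][e+1]}{[p-r+1][p-r+2]}$ |
| $k$ in column 2 of $T$ | $1$ | $(-1)^e\dfrac{[h-r+1][h-r+2]}{[p-r+1][p-r+2]}$ |

*Proof.* Use two vertical blocks. Then $I_{k,1}$ must consist of the top $h$ boxes of column 1, so $e\ge0$ is necessary. If $e\geq 0$, then $B_{k,2}$ consists of rows $h+1,\dots,p$ of column 1 and rows $1,\dots,r$ of column 2. This is a vertical strip, because $r\le k-h\le h$. So the growth diagram exists exactly when $e\geq0$ for all $k$.

Put $\Phi(B)=\prod_{\{z,z'\}\subseteq B}[\,|z-z'|+1]$, the product running over pairs of distinct boxes. The ratios $\Phi(B_{k-1,j})/\Phi(B_{k,j})$ multiply to $1/\Delta$. Absorb each ratio into $W_{k,j}$. A box $z$ then contributes $[z-y+1]/[\,|z-y|+1]$, multiplied by $[\,|z-x|+1]/[z-x]$ when $j>t_k$.

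The first quotient is $1$ unless $y$ is in column 2 and $z$ is in column 1. In that case its product is
$$\prod_{i=h+1}^p\frac{-[i-r]}{[i-r+2]}=(-1)^e\frac{[h-r+1][h-r+2]}{[p-r+1][p-r+2]}.$$
This gives the second row of the table.

If $t_k=1$, then $x$ is the box $(h,1)$, and we also need the product of $\alpha(x,y)$ with the second quotients. For $y=(p,1)$, this product telescopes to $(-q)^{-e}[h+1]/[h-r+1]$. For $y=(r,2)$, it telescopes to
$$\frac{q^{h-r+1}}{[h-r+1]}\cdot(-1)^e[e+1]\cdot\frac{[h+1]}{[h-r+2]}.$$
Multiplying gives the first row. ∎

### 3.2 Three standard facts

From now on, $q=1$ and all shapes are partitions. We use the following known facts.

* **(F1)** The $v_S$ are orthogonal for the invariant inner product. The vector $v_S$ spans the unique line that lies, for every $j$, in the $\mathfrak S_j$-isotypic component indexed by the shape $\{S(1),\dots,S(j)\}$ [OV].
* **(F2)** The vectors on which the column group of $C$ acts by the sign character form the line spanned by $v_C$. This is Young's rule, since the Kostka number $K_{\lambda'\lambda'}$ is $1$.
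* **(F3)** We have $A_{T,T}=\prod\big(1+\frac1{c(y)-c(x)}\big)>0$. The product runs over pairs with $x$ strictly south-west of $y$ and the larger entry of $T$ in $x$ [AH].

### 3.3 Proof of Theorem 2(c)

The weight of one step in (2) is a product of at most $2n$ quotients of nonzero integers of absolute value at most $n$. Multiplying it by $(n!)^{2n}$ makes it an integer. All numbers in the matrix products therefore have polynomial bit length. The first bound now follows from (b) and $d(\lambda)\le\lambda_2+1$.

For the second bound, let $\delta\le\sqrt n$ be the side of the Durfee square of $\lambda$. Take the first $\delta$ columns as vertical blocks. Take the rows of the remaining boxes, from top to bottom, as horizontal blocks. Then $d\le2\delta$, so $D\le2n$ and $K\le8^n$. The tableau $U$ need not equal $C$, so we must recover $n_T$ from $v_U$.

For any bijective filling $F=\sigma(U)$, put $m_F=\sigma v_U$. Let $G_F$ be the group that fixes the entries in the first $\delta$ columns of $F$ and permutes the entries within each other column. Define
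$$z_F=\sum_{g\in G_F}\operatorname{sgn}(g)\,m_{gF}.$$
Then $\sigma z_F=z_{\sigma F}$ for every permutation $\sigma$.

By (1), $v_U$ is alternating in each vertical block and symmetric in each horizontal block. So $z_C$ is alternating in every column of $C$. By (F2), there is a scalar $\gamma$ with $z_T=\gamma n_T$ for all $T$. Since $n_U$ is alternating under $G_U$, (F1) and (F3) give
$$\langle z_U,n_U\rangle=|G_U|\,A_{U,U}\,\langle v_U,v_U\rangle\ne0.$$
Hence $\gamma\ne0$.

Let $T$ be standard and let $g\in G_T$. By symmetry in the horizontal blocks, $m_{gT}=w_tv_U$, where $t$ is the block word of $gT$. Thus $\gamma A_{S,T}$ is the sum over $g\in G_T$ of $\operatorname{sgn}(g)$ times the expression (2).

Encode $g$ by the sets $X_k$ of boxes that contain $1,\dots,k$ in $gT$. This encoding has the following local description.

* The new box at step $k$ is $T(k)$ if $T(k)$ lies in the first $\delta$ columns. Otherwise it is any unused box in the column of $T(k)$.
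* The new box determines $t_k$, and $X_k$ determines the sizes in (G2).
* The sign of $g$ is the product over $k$ of $(-1)^{i_k}$, where $i_k$ counts the boxes of $X_{k-1}$ below the new box in its column.

The double sum is therefore again a product of $n$ explicit matrices. They are indexed by pairs consisting of $X_k$ and a candidate for row $k$. There are at most $2^nK\le16^n$ such pairs.

This computes $\gamma A_{S,T}$ in time $2^{O(n)}$. Taking $S=T=C$ computes $\gamma$. ∎

## 4. Proof of Theorem 3

We use the tensor calculus of Penrose's spin networks [Pen]. The computational power of symmetrising arbitrary pairs of spins is known from [FHS]. Our encoding by standard tableaux supplies only planar networks, so we must also construct a crossing.

### 4.1 Planar circuits are entries

Let $V=\mathbb R^2$ have orthonormal basis $e_0,e_1$, and put
$$\omega=e_0\otimes e_1-e_1\otimes e_0=\sum\varepsilon_{ij}\,e_i\otimes e_j.$$
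The matrix $\varepsilon$ satisfies $\varepsilon^2=-1$ and $\varepsilon\varepsilon^{\mathsf T}=1$. In particular,
$$(\omega^*\otimes1)(1\otimes\omega)=-1_V.\tag{5}$$

A *gate* is the cup $\omega:\mathbb R\to V^{\otimes2}$, the cap $\omega^*$, or a symmetriser $\Pi_k=\sum_{\sigma\in\mathfrak S_k}\sigma$ on $V^{\otimes k}$. Note that $\Pi_1$ is the identity. A *layer* is a tensor product of gates, and a *circuit* is a composition of layers. A *wire* joins the $i$th output of a layer to the $i$th input of the next. A circuit $\mathbb R\to\mathbb R$ is *closed*, and its *value* is the scalar it computes.

**Lemma 9.** *From a closed circuit with $m$ wires and value $\chi$, one can construct in polynomial time standard tableaux $S,T$ of shape $(m,m)$ with $A_{S,T}=2^{-m}\chi$.*

*Proof.* List the gates layer by layer, from left to right. For each gate, list its input legs and then its output legs, from left to right. This numbers the legs $1,\dots,2m$.

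Put the outputs in the first row of $T$ and the inputs in the second. The $i$th output overall is wired to the $i$th input overall, which comes later. So $T$ is standard, and its columns are the wires.

Each gate has an even number $2k$ of legs, with $k=1$ for cups and caps. Put its first $k$ legs in the first row of $S$ and its last $k$ legs in the second row. Then $S$ is standard.

By Schur–Weyl duality, the $SL_2$-invariants in $V^{\otimes2m}$ form the module of shape $(m,m)$. By (F2), we may take $v_C=\omega^{\otimes m}$. Then $n_T$ is the product of one copy of $\omega$ for each wire.

Write $\omega_{i,j}$ for $\omega$ placed in factors $i$ and $j$. Put
$$\psi_k=(\Pi_k\otimes1)\,\omega_{1,k+1}\,\omega_{2,k+2}\cdots\omega_{k,2k}\in V^{\otimes 2k},$$
and let $\psi$ be the tensor product of the $\psi_k$ over all gates.

We claim that $\psi$ is proportional to $v_S$. Each $\psi_k$ is $SL_2$-invariant, and it is symmetric in its first $k$ factors and in its last $k$ factors. Suppose that $j$ is the $i$th leg of a gate with $2k$ legs, and let $SL_2$ act on the first $j$ factors only. The earlier gates contribute invariants.

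* If $i\le k$, then $\psi$ is isotypic of type $\operatorname{Sym}^iV$, by symmetry of the first $i$ legs.
* If $i\ge k$, then $\psi$ is isotypic of type $\operatorname{Sym}^{2k-i}V$, because $\psi_k$ is an invariant in $V^{\otimes i}\otimes\operatorname{Sym}^{2k-i}V$.

In both cases the exponent is the difference of the row lengths of $\{S(1),\dots,S(j)\}$. Schur–Weyl duality and (F1) prove the claim.

Orthogonality now gives $A_{S,T}/A_{S,S}=\langle n_T,\psi\rangle/\langle n_S,\psi\rangle$. With products running over the gates,
$$\langle n_S,\psi\rangle=\prod\operatorname{tr}\Pi_k=\prod(k+1)!,\qquad A_{S,S}=\prod\ \prod_{1\le i<j\le k}\frac{j-i+2}{j-i+1}=\prod\frac{(k+1)!}{2^k}.$$
The second formula is (F3). Since the numbers $k$ sum to $m$, we get $A_{S,T}=2^{-m}\langle n_T,\psi\rangle$.

To evaluate this pairing, contract the $\varepsilon$ on each wire into the gate that the wire enters. A symmetriser's tensor $\psi_k$ becomes $(-1)^k\Pi_k$, since $\varepsilon^2=-1$. A cap's tensor becomes $\omega^*$, since $\varepsilon\varepsilon\varepsilon^{\mathsf T}=\varepsilon$. A cup's tensor remains $\omega$. Each cap receives two wires, so $\langle n_T,\psi\rangle=(-1)^m\chi$.

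Finally, $m$ is even, because an even number of wires runs between any two consecutive layers. ∎

### 4.2 A planar circuit for the crossing

Call a linear map *realisable* if some circuit computes a nonzero rational multiple of it. Put $\Omega=\omega\omega^*$ and
$$R(\zeta)=1+\tfrac{\zeta-1}2\,\Omega\in\operatorname{End}(V^{\otimes2}).$$
This map acts by $1$ on $\operatorname{Sym}^2V$ and by $\zeta$ on $\omega$. Thus $R(\zeta)R(\zeta')=R(\zeta\zeta')$, and $R(-1)$ exchanges the two factors.

Let $\omega_h=\omega_{1,2h}\,\omega_{2,2h-1}\cdots\omega_{h,h+1}$ denote $h$ nested cups. Both $\omega_h$ and $\omega_h^*$ are circuits with $h$ layers.

**Lemma 10.** *The maps $R(-3)$ and $R(-1)$ are realisable.*

*Proof.* Let $\mathcal Z$ be the set of rational $\zeta$ for which $R(\zeta)$ is realisable. It is closed under products, and it contains $0$ because $\Pi_2=2R(0)$.

By (5), the rotation
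$$X\mapsto(\omega^*\otimes1\otimes1)(1\otimes X\otimes1)(1\otimes1\otimes\omega)$$
exchanges $1$ and $\Omega$. For $\zeta\neq1$, it therefore sends $R(\zeta)$ to $\frac{\zeta-1}2R(\varphi(\zeta))$, where
$$\varphi(\zeta)=\frac{\zeta+3}{\zeta-1}.$$
So $\mathcal Z\setminus\{1\}$ is closed under $\varphi$. In particular, $-3=\varphi(0)\in\mathcal Z$.

Next put $P=\Pi_{h+1}/(h+1)!$, and consider the realisable map
$$G_h=(1\otimes\omega_h^*\otimes1)(P\otimes P)(1\otimes\omega_h\otimes1).$$
It commutes with $SL_2$, so it is a linear combination of $1$ and $\Omega$.

Let $f_i\in\operatorname{Sym}^hV$ be the normalised sum of the basis tensors with $i$ factors $e_1$. In $G_h$ we may replace $\omega_h$ by its projection to $\operatorname{Sym}^hV\otimes\operatorname{Sym}^hV$, which is $\sum_i(-1)^if_i\otimes f_{h-i}$. Moreover,
$$\langle e_0\otimes f_i,P(e_0\otimes f_j)\rangle=\delta_{ij}\frac{h+1-i}{h+1},\qquad\langle e_1\otimes f_i,P(e_1\otimes f_j)\rangle=\delta_{ij}\frac{i+1}{h+1}.$$
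The diagonal entries of $(h+1)^2G_h$ at $e_0\otimes e_0$ and $e_0\otimes e_1$ are therefore
$$\sum_{i=0}^h(h+1-i)(i+1)=\frac{(h+1)(h+2)(h+3)}6,\qquad\sum_{i=0}^h(h+1-i)^2=\frac{(h+1)(h+2)(2h+3)}6.$$
The corresponding entries of $R(\zeta)$ are $1$ and $(1+\zeta)/2$. Hence $3(h+1)/(h+3)\in\mathcal Z$.

Taking $h=6$ and $h=9$ shows that $\mathcal Z$ contains $7/3$ and $5/2$. It then contains
$$\varphi\big(\tfrac52\big)=\tfrac{11}3,\qquad\varphi\big(-3\cdot\tfrac73\big)=\tfrac12,\qquad\varphi\big(-3\cdot\tfrac{11}3\big)=\tfrac23,$$
and finally $-3\cdot\frac12\cdot\frac23=-1$. ∎

### 4.3 Permanents are values of circuits

**Lemma 11.** *For $M$ as in Theorem 3, one can construct in time polynomial in $E$ a closed circuit with $O(E^2)$ wires and a rational $\kappa'>0$ such that the circuit has value $\kappa'\operatorname{per}M$.*

*Proof.* Let $M$ have size $N$, so $N\le E$. Join row $i$ to column $j$ by $|M_{ij}|$ edges, each carrying the sign of $M_{ij}$. Then $\operatorname{per}M$ is the signed number of perfect matchings of this bipartite multigraph.

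Use $r=2E$ copies of $V$: one for each edge, and one auxiliary copy for each edge. Choose an incident edge at every vertex. Let $\xi$ be the basis tensor with $e_1$ on the $N$ edges chosen by the rows and $e_0$ elsewhere. Define $\xi'$ in the same way from the columns.

Let $Y\in\operatorname{End}(V^{\otimes r})$ perform three operations in turn.

1. At each row vertex, apply $\Pi_k$ to its $k$ incident edges.
2. Apply $R(-3)$ to each negative edge together with its auxiliary copy.
3. At each column vertex, apply $\Pi_k$ to its $k$ incident edges.

The self-adjoint map $\Pi_k$ sends $e_1\otimes e_0^{\otimes(k-1)}$ to $(k-1)!$ times the sum of all basis tensors with exactly one $e_1$. With the auxiliary copy held at $e_0$ on both sides, $R(-3)=1-2\Omega$ acts as $\operatorname{diag}(1,-1)$. Therefore
$$\langle\xi',Y\xi\rangle=\operatorname{per}M\cdot\prod_v(\deg v-1)!\,,$$
where $v$ runs over all vertices. After composing $Y$ with permutations of the factors, we may assume that $\xi=\xi'=e_0^{\otimes(r-N)}\otimes e_1^{\otimes N}$.

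It remains to eliminate the non-invariant vector $\xi$. Write $1_s$ for the identity of $V^{\otimes s}$, and let $\pi$ exchange the two halves of $V^{\otimes2N}$. Put
$$X=(1_{r-N}\otimes\omega_N^*\otimes1_N)\,(Y\otimes\pi)\,(1_{r-N}\otimes\omega_N\otimes1_N)\in\operatorname{End}(V^{\otimes r}).$$
Contracting the second half of $\omega_N$ with $e_0^{\otimes N}$ gives $(-1)^Ne_1^{\otimes N}$. Applying this to both the cups and the caps gives
$$\langle e_0^{\otimes r},Xe_0^{\otimes r}\rangle=\langle\xi,Y\xi\rangle.$$

The map $X$ commutes with $SL_2$, and $\operatorname{Sym}^rV$ occurs once in $V^{\otimes r}$. So $X$ acts on $\operatorname{Sym}^rV$ by this scalar. Consequently,
$$\omega_r^*\,(X\Pi_r\otimes1_r)\,\omega_r=\operatorname{tr}(X\Pi_r)=(r+1)!\,\langle\xi,Y\xi\rangle.$$

The left side involves a bounded number of permutations of $O(E)$ factors. By odd–even transposition sort, each is a product of $O(E)$ rounds of disjoint adjacent transpositions. Replace each transposition and each $R(-3)$ by its fixed circuit from Lemma 10.

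The result is a closed circuit with $O(E)$ layers, each with $O(E)$ wires. Its value is $\operatorname{per}M$ times a known product of factorials and powers of two fixed nonzero rationals. If that product is negative, insert the circuit (5) into one wire. ∎

### 4.4 Enlarging the shape

Lemmas 9 and 11 give the required tableaux for a shape $\mu=(m,m)$ with $m\le c_0E^2$. If $\lambda_2\ge c_0E^2$, then $\mu\subseteq\lambda$.

Fix a standard filling of $\lambda/\mu$ by $2m+1,\dots,|\lambda|$. For a tableau $S$ of shape $\mu$, let $S^+$ be its extension by this filling. Let $C$ now denote the column reading tableau of $\mu$.

Consider the map that sends each $v_{S^+}$ to $v_S$ and all other seminormal vectors to zero. By (1), it is $\mathfrak S_{2m}$-equivariant. The vector $n_{C^+}$ is alternating in the columns of $C$, so by (F2) its image is $A_{C^+,C^+}v_C$. Applying $w_T$ gives
$$A_{S^+,T^+}=A_{C^+,C^+}\,A_{S,T}.$$
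By (F3), the first factor is positive and computable in polynomial time. This proves Theorem 3. ∎

## 5. Proof of the dichotomy

We need a signed form of Valiant's theorem [Val]. We include a proof, using the coupling gadget from Valiant's theory; compare [Bür, Chapter 2].

**Lemma 12.** *Let $F\in\mathsf{GapP}$. From an input $w$, one can construct in polynomial time an $N\times N$ matrix $M$ with entries in $\{0,\pm1,\pm2\}$, with no zero row or column, such that $\operatorname{per}M=2^NF(w)$.*

*Proof.* Write $F(w)=\sum(-1)^{y_0}$, where the sum runs over the accepted inputs of a NAND circuit constructed from $w$. The input bit $y_0$ selects one of the two $\#\mathsf P$ functions.

For each gate $z=\mathrm{NAND}(x,y)$, introduce four new variables. Require exactly one literal to be true in each of the lists
$$(p_{00},p_{01},p_{10},p_{11}),\quad(\neg x,p_{10},p_{11}),\quad(\neg y,p_{01},p_{11}),\quad(z,p_{11}).$$
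Add a list containing only the output variable. The solutions of this system correspond bijectively to the accepted inputs.

Represent each variable by a row vertex and a column vertex joined by two parallel edges, one for each value. Represent each list in the same way, with one edge for each literal. Give the edge for "$y_0$ true" weight $-1$, and all other edges weight $1$.

Subdivide every edge into a path of odd length at least three, keeping its weight on the first edge. This preserves the weighted matchings and makes the graph simple. The odd-numbered edges of each path provide as many copies of the original edge as we need.

For each occurrence of a literal in a list, we couple a fresh copy of the list's edge with a fresh copy of the variable's corresponding edge. The coupling must ensure that only matchings using both edges or neither contribute.

To couple $u_1v_1$ and $u_2v_2$, where the $u_i$ are rows, add rows $r_1,r_2,r_3$ and columns $c_1,c_2,c_3$ with weight matrix
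$$H=\begin{pmatrix}-1&\frac12&1\\-1&\frac12&1\\1&-\frac12&1\end{pmatrix}.$$
Replace $u_iv_i$ by an edge $u_ic_i$ of the same weight and an edge $r_iv_i$ of weight $1$. A perfect matching uses equally many edges of these two kinds.

* If it uses none, the gadget contributes $\operatorname{per}H=1$.
* If it uses two of each kind, the gadget contributes $H_{33}=1$.
* If it uses one of each kind, the gadget contributes the permanent of $H$ with one of the first two rows and one of the first two columns deleted. This permanent is $0$.

The resulting matrix has permanent $F(w)$. Doubling it gives $M$. ∎

*Proof of Theorem 4.* Part (a) follows from Theorem 2(c).

If $\lambda_2$ is unbounded on $\mathcal P$, then $\mathcal P$ contains every rectangle $(m,m)$. For any $F\in\mathsf{GapP}$, Lemma 12 and Theorem 3 construct from $w$, in polynomial time, an entry of such a shape that is a known positive multiple of $F(w)$. This proves all three hardness statements.

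For membership, expand a reduced word for $w_T$, of length $\ell$, using (1). This writes $(n!)^\ell A_{S,T}$ as a sum of $2^\ell$ integers, each computable in polynomial time. Hence $(n!)^\ell A_{S,T}$ is a $\mathsf{GapP}$ function, and the two decision problems lie in $\mathsf{C_=P}$ and $\mathsf{PP}$. ∎

*Proof of Corollary 5.* We follow the argument of [IPP]. Any term of a cancellation-free formula would be a polynomial-time checkable certificate that $A_{S,T}\ne0$. Theorem 4 would then give $\mathsf{C_=P}\subseteq\mathsf{coNP}$. Since $\mathsf{PH}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$ (Tarui; see [IPP, §3.1]), it would follow that $\mathsf{PH}=\Sigma_2^{\mathrm p}$. ∎
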